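\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cin}{c_{\rm in}}

\begin{document}

\title[A short proof of blow-up suppression]{A short proof of blow-up suppression for the 3-D Keller-Segel model with Couette flow in whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Deng, Shi and Wang proved that a large Couette flow prevents blow-up in the parabolic-parabolic and parabolic-elliptic Keller-Segel models in $\R^3$, and they obtained pointwise space-time bounds for the solutions. We give a short, self-contained proof of both theorems, including the pointwise bounds. The density is measured against the solution of the linear equation with doubled diffusivity. The semigroup law then evaluates the space integral in the nonlinear term, and a single contraction constructs the solution for all time. The proof also gives the decay rate of the linear equation and an amplitude threshold which is cubic in the size of the data.

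\section{Introduction}

We consider the 3-D Keller-Segel model transported by a Couette flow of amplitude $A$:
\begin{equation}\label{ks}
\begin{cases}
\partial_t n+Ay\partial_x n-\Delta n+\nabla\cdot(n\nabla c)=0,\\
\epsilon\big(\partial_t c+Ay\partial_x c\big)-\Delta c=n-c,\\
n(X,0)=n_0(X),\qquad X=(x,y,z)\in\R^3,\\
c(X,0)=c_0(X)\quad\text{if }\epsilon=1.
\end{cases}
\end{equation}
Here $n$ is the cell density and $c$ is the concentration of the chemical. The model is parabolic-parabolic for $\epsilon=1$ and parabolic-elliptic for $\epsilon=0$.

\vskip .05in

For $A=0$, aggregation can produce a singularity in finite time, and in three dimensions a small mass does not rule this out; see \cite{n,w}. Kiselev and Xu \cite{kx} showed that a strong mixing flow can prevent the singularity, and Iyer, Xu and Zlato\v{s} \cite{ixz} obtained such results for flows with small dissipation time. Shear flows were studied by Bedrossian and He \cite{bh} in the parabolic-elliptic case, by He \cite{h} in the parabolic-parabolic case, and by Zeng, Zhang and Zi \cite{zzz} for a coupled fluid. In these works $x$ is periodic. A shear does not act on the $x$-average, and in 3-D a restriction on the mass remains.

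\vskip .05in

Deng, Shi and Wang \cite{dsw} discovered that no restriction on the mass is needed in $\R^3$. Their proof is a pointwise bootstrap based on the explicit Green's function. Later, Deng, Shi, Wang and Wang \cite{dsww} treated fractional diffusion in $\R^3$ by $L^p$ estimates of the Green's function, and Chen, Wang and Yang \cite{cwy} found explicit thresholds in $\R^2$ by Fourier multipliers. These two papers concern parabolic-elliptic models and do not give the pointwise structure. The purpose of the present paper is a simple proof of the full results of \cite{dsw}.

\vskip .05in

Fix $C_*>1$ and put $\phi(X)=e^{-(|x|+|y|+|z|)/C_*}$. The wave pattern of \cite{dsw}, with its constants $C_1',C_1''$ both equal to $D=48C_*$, is
\[
\mathscr{W}(X,t)=\Big(e^{-\frac{(x-Aty/2)^2}{Dt(1+A^2t^2)}}+e^{-\frac{|x-Aty/2|}{D(1+At)}}\Big)
\Big(e^{-\frac{y^2}{Dt}}+e^{-\frac{|y|}{D}}\Big)\Big(e^{-\frac{z^2}{Dt}}+e^{-\frac{|z|}{D}}\Big).
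\]
The decay function of \cite{dsw}, for $\theta\in(2/3,1)$ and $\gamma\in(0,1/2]$, is
\[
\mathscr{A}(t)=\begin{cases}
1,&0<t\le A^{-\theta},\\
A^{-(1-\theta)\gamma}t^{-1/4-\gamma/4}(1+A^2t^2)^{-1/4+\gamma/4},&A^{-\theta}<t\le1,\\
A^{-(1-\theta)\gamma}(1+t)^{-3/2}(1+A^2t^2)^{-1/2+\gamma/2},&t>1.
\end{cases}
\]
We work instead with
\[
\rho(t)=(1+t)^{-1}(1+t+A^2t^3)^{-1/2}.
\]
By a solution we mean a solution of the Duhamel equations \eqref{duh} such that $n$ is bounded on bounded time intervals. The main results are the following.

\begin{thm}\label{pp}
(Parabolic-Parabolic case.) There are positive constants $\delta,\Lambda,C$, depending only on $C_*$, with the following property. Let $\epsilon=1$, $C_0>1$, $0<C_0^*\le\delta$, and
\begin{equation}\label{data}
|n_0|\le C_0\phi,\qquad |c_0|\le C_0\phi,\qquad |\nabla c_0|\le C_0^*\phi .
\end{equation}
Then for every $A\ge\Lambda C_0^3$ the problem \eqref{ks} has a unique global solution. It is classical for $t>0$, and for all $\theta\in(2/3,1)$ and $\gamma\in(0,1/2]$,
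\begin{equation}\label{main}
|n(X,t)|+|c(X,t)|\le CC_0\,\rho(t)\mathscr{W}(X,t)\le\sqrt2\,CC_0\,\mathscr{A}(t)\mathscr{W}(X,t).
\end{equation}
\end{thm}

\begin{thm}\label{pe}
(Parabolic-Elliptic case.) Let $\epsilon=0$, $C_0>1$ and $|n_0|\le C_0\phi$. With the same constants $\Lambda$ and $C$, for every $A\ge\Lambda C_0^3$ the problem \eqref{ks} has a unique global solution. It is classical for $t>0$ and satisfies \eqref{main}.
\end{thm}

\begin{remark}\rm
These statements contain Theorems 1.1 and 1.2 of \cite{dsw}. Two points of comparison need a comment.

(i) For $\epsilon=1$, the amplitude in \cite{dsw} lies in a window $C_0\ll A<C_0/C_0^*$. The proof there requires $A^{(1-\theta)\gamma}\gg C_0$, hence $A\gg C_0^6$, so $C_0^*$ is small in terms of $C_0$. If $C_0^*<\min\{\delta,(\Lambda C_0^2)^{-1}\}$, Theorem \ref{pp} applies on the whole nonempty window $\Lambda C_0^3\le A<C_0/C_0^*$, and also to all larger $A$.

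(ii) For $\epsilon=1$, the bound for $c$ in \cite{dsw} has an extra factor $A^{1/2-\gamma/2}\chi(t)$, where $\chi$ is the indicator function of $\{t>1\}$. Taken literally, this would force $c=0$ for $t\le1$. Lemma 3.3 of \cite{dsw} shows that the intended factor is $1$ for $t\le1$ and $A^{1/2-\gamma/2}$ for $t>1$. In \eqref{main} the factor is $1$ for all $t$.
\end{remark}

\begin{remark}\rm
The smallness of $C_0^*$ can be dropped by a change of norm; see Proposition \ref{large}, which is not used for the two theorems. On $\mathbb{T}\times\mathbb{R}$, with a coupled fluid, the corresponding condition was recently removed by Chen, Cui, Wang and Zhang \cite{ccwz} by energy methods.
\end{remark}

The proof rests on the choice of the comparison function. Let $\Phi$ solve
\[
\partial_t\Phi+Ay\partial_x\Phi=2\Delta\Phi,\qquad\Phi(\cdot,0)=\phi .
\]
The gradient of the Green's function with diffusivity $1$ is at most $6t^{-1/2}$ times the Green's function with diffusivity $2$, and the latter carries $\Phi(s)$ exactly to $\Phi(t)$. Hence, if $|n|$ is bounded by a multiple of $\Phi$, the nonlinear term is bounded by a multiple of
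\[
\Phi(X,t)\int_0^t(t-s)^{-1/2}\|\nabla c(s)\|_{L^\infty}\,ds .
\]
The shear makes $\Phi$ decay after the time $A^{-2/3}$, so the contribution of $n$ to this integral is $O(C_0A^{-1/3})$.

\vskip .05in

We take from \cite{dsw} the use of the explicit Green's function, the Duhamel formulation and the time scale $A^{-2/3}$, but none of its lemmas. The other ingredients are classical. Domination by a Gaussian of larger variance belongs to the parametrix method \cite{f}, and it is a standard way to bound perturbed heat kernels; see Zhang \cite{zh} and Bogdan and Szczypkowski \cite{bs}. Comparison of a nonlinear solution with a multiple of a linear one is familiar from Fujita-type problems; see Weissler \cite{we} and, in the presence of a flow, Meier \cite{m} and Zlato\v{s} \cite{zl}.

\vskip .05in

In \cite{dsw} the comparison function is $\mathscr{A}\mathscr{W}$ itself. It has to be convolved with the Green's function for each type of wave and each pair of time regions, and the bootstrap relies on a separate local theory and a regularity criterion. Here there are no wave interactions to compute and no continuation argument, and both models are covered by the same contraction. The pattern $\mathscr{W}$ enters only through one estimate of the linear solution $\Phi$.

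\vskip .05in

Section 2 contains four lemmas. Section 3 contains the contraction argument. In the appendix we check that $\rho\le\sqrt2\mathscr{A}$ and record the routine proofs of uniqueness and regularity. Throughout, $A\ge1$, and $C$ denotes positive constants depending only on $C_*$.

\section{Green's functions and computational lemmas}

\subsection{Green's Functions}

For $t>0$ and $X'=(x',y',z')$ put $a=(1+A^2t^2/12)^{1/2}$ and
\[
U=\Big(\frac{x-\frac{At}2y}{a},\,y,\,z\Big),\qquad U'=\Big(\frac{x'+\frac{At}2y'}{a},\,y',\,z'\Big).
\]
Since $a\ge1$ and $At/(2a)\le\sqrt3$,
\begin{equation}\label{three}
\text{the linear maps $X\mapsto U$ and $X'\mapsto U'$ have norm at most $3$.}
\end{equation}
The Green's function of $\partial_t+Ay\partial_x-\kappa\Delta$ is (see \cite{mp})
\begin{equation}\label{green}
\G_\kappa(X,X',t)=\frac1{(4\pi\kappa t)^{3/2}a}\exp\Big(-\frac{|U-U'|^2}{4\kappa t}\Big).
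\end{equation}
Indeed, for the diffusion $dX_t=(Ay_t,0,0)\,dt+\sqrt{2\kappa}\,dB_t$ started at $X'$, one has
\[
x_t-x'-\tfrac{At}2(y_t+y')=\sqrt{2\kappa}\Big(B^1_t+A\int_0^t(\tfrac t2-s)\,dB^2_s\Big).
\]
This Gaussian variable has variance $2\kappa ta^2$ and is independent of $y_t$ and $z_t$, so \eqref{green} is the transition density. In particular the positive operators
\[
S_\kappa(t)f(X)=\int_{\R^3}\G_\kappa(X,X',t)f(X')\,dX'
\]
form a semigroup. We write $S=S_1$, and for a bounded vector field $F$ we set $S(t)\nabla\cdot F=-\int\nabla_{X'}\G_1\cdot F\,dX'$. Since $U-U'$ depends only on $(x-Aty,y,z)-X'$, we also have
\begin{equation}\label{conv}
S(t)f(X)=(g_t*f)(x-Aty,y,z),
\end{equation}
where $g_t(Z)=\G_1(0,-Z,t)$ is a Gaussian probability density.

Our comparison function is $\Phi(t)=S_2(t)\phi$, with $\Phi(0)=\phi$.

\begin{lemma}\label{dom}
Let $0\le s<t$, $|f|\le\Phi(s)$ and $|F|\le\Phi(s)$. Then
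\[
|S(t-s)f|\le3\Phi(t),\qquad |\nabla S(t-s)f|,\ |S(t-s)\nabla\cdot F|\le6(t-s)^{-1/2}\Phi(t).
\]
\end{lemma}

\begin{proof}
Put $r=|U-U'|/\sqrt t$. By \eqref{green}, $\G_1=2^{3/2}e^{-r^2/8}\G_2\le3\G_2$. By \eqref{three},
\[
|\nabla_X\G_1|,\ |\nabla_{X'}\G_1|\le\frac{3r}{2\sqrt t}\,\G_1=\frac{3\sqrt2\,re^{-r^2/8}}{\sqrt t}\,\G_2\le\frac6{\sqrt t}\,\G_2 .
\]
Use these bounds at time $t-s$, together with $S_2(t-s)\Phi(s)=\Phi(t)$.
\end{proof}

\subsection{Computational Lemmas: the Linear Profile and the Nonlinear Term}

Define
\[
q(r)=\min\Big\{r,\frac{r^2}t\Big\},\qquad
\Psi(X,t)=\rho(t)\exp\Big(-\frac{q(|U|)}{16C_*}\Big),\qquad
h(t)=(1+A^{2/3}t)^{-3/2}.
\]
For each $t>0$, the function $q$ is increasing and $2$-Lipschitz on $[0,\infty)$.

\begin{lemma}\label{profile}
One has $\Phi\le C\Psi$, $\ \Psi\le\rho\mathscr{W}$ and $\Psi\le2h$.
\end{lemma}

\begin{proof}
By the Lipschitz property and \eqref{three},
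\[
q(|U|)\le q(|U-U'|)+2|U'|\le\frac{|U-U'|^2}t+6|X'| .
\]
So $q(|U|)/(16C_*)$ is at most half of the exponent $|U-U'|^2/(8t)+(|x'|+|y'|+|z'|)/C_*$ in the integral defining $\Phi$. Therefore
\[
\Phi(X,t)\le\frac{e^{-q(|U|)/(16C_*)}}{(8\pi t)^{3/2}a}\int_{\R^3}\exp\Big(-\frac{|U-U'|^2}{16t}-\frac{|x'|+|y'|+|z'|}{2C_*}\Big)dX'.
\]
Integrate first in $x'$, then in $y'$ and $z'$, each time keeping either the Gaussian or the exponential. The integral is at most $C\min\{a\sqrt t,1\}\min\{\sqrt t,1\}^2$. After division by $t^{3/2}a$ this becomes
\[
C\min\{1,(a^2t)^{-1/2}\}\min\{1,t^{-1}\}\le C\rho(t),
\]
which proves the first bound.

Since $a^2\le1+A^2t^2$ and $a\le1+At$, the $j$-th factor of $\mathscr{W}$ is at least $e^{-q(|U_j|)/D}\ge e^{-q(|U|)/D}$. The second bound follows because $D=3\cdot16C_*$. Finally $\Psi\le(1+A^2t^3)^{-1/2}\le2h$, because $(1+\tau)^3\le4(1+\tau^3)$ for $\tau\ge0$.
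\end{proof}

Let $E$ be the Banach space of Borel functions on $\R^3\times(0,\infty)$ with finite norm
\[
\|n\|=\sup_{X,t}\frac{|n(X,t)|}{\Phi(X,t)} .
\]
For $n\in E$ and a vector field $b$, put
\[
\mathcal{B}(n,b)(t)=-\int_0^tS(t-s)\nabla\cdot(nb)(s)\,ds .
\]

\begin{lemma}\label{nonlin}
If $|b(X,t)|\le\beta h(t)$ for all $X$ and $t$, then $\|\mathcal{B}(n,b)\|\le6\beta A^{-1/3}\|n\|$.
\end{lemma}

\begin{proof}
Lemma \ref{dom} gives
\[
|\mathcal{B}(n,b)(t)|\le6\beta\|n\|\,\Phi(t)\int_0^t(t-s)^{-1/2}h(s)\,ds .
\]
With $\tau=A^{2/3}t$, the last integral equals
\[
A^{-1/3}\int_0^\tau\frac{d\sigma}{(\tau-\sigma)^{1/2}(1+\sigma)^{3/2}}
=A^{-1/3}\Big[-\frac2{1+\tau}\sqrt{\frac{\tau-\sigma}{1+\sigma}}\,\Big]_{\sigma=0}^{\sigma=\tau}
=A^{-1/3}\frac{2\sqrt\tau}{1+\tau}\le A^{-1/3}.\qedhere
\]
\end{proof}

\subsection{Computational Lemmas: Pointwise Estimates of $c$}

The second equation of \eqref{ks} is solved by $c=\cin+\K n$, where
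\begin{align*}
\cin(t)&=e^{-t}S(t)c_0,&\K n(t)&=\int_0^te^{-(t-s)}S(t-s)n(s)\,ds&&\text{if }\epsilon=1,\\
\cin(t)&=0,&\K n(t)&=Y*n(t),\qquad Y(X)=\frac{e^{-|X|}}{4\pi|X|}&&\text{if }\epsilon=0.
\end{align*}
When $\epsilon=0$ we set $C_0^*=0$. The next lemma does not require $C_0^*$ to be small.

\begin{lemma}\label{chem}
There is a constant $N\ge1$, depending only on $C_*$, such that in both cases
\begin{align}
|\K n|&\le C\|n\|\Psi,&|\nabla\K n|&\le N\|n\|h,\label{K}\\
|\cin|&\le CC_0\Psi,&|\nabla\cin|&\le NC_0^*A^{1/3}h.\label{cin}
\end{align}
\end{lemma}

\begin{proof}
Since $\Psi\le2h$, for \eqref{K} it suffices to show that $|\K n|+|\nabla\K n|\le C\|n\|\Psi$. If $\epsilon=1$, Lemmas \ref{dom} and \ref{profile} give
\[
|\K n|+|\nabla\K n|\le\|n\|\,\Phi(t)\int_0^\infty e^{-s}(3+6s^{-1/2})\,ds\le C\|n\|\Psi .
\]
If $\epsilon=0$, note that $q(|U|)$ is $6$-Lipschitz in $X$ by \eqref{three}. Hence
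\[
|n(X',t)|\le C\|n\|\Psi(X',t)\le C\|n\|\,e^{|X-X'|/2}\,\Psi(X,t),
\]
and the bound follows because $e^{|X|/2}(Y+|\nabla Y|)$ is integrable.

In \eqref{cin} we may assume $\epsilon=1$. The first bound follows from Lemma \ref{dom} with $s=0$ and Lemma \ref{profile}. For $t\le A^{-2/3}$, differentiation of \eqref{conv} gives
\[
|\nabla\cin|\le(1+At)C_0^*\le2C_0^*A^{1/3}\le6C_0^*A^{1/3}h .
\]
For $t>A^{-2/3}$, we first integrate $\partial_xc_0$ from $x$ to $+\infty$ or $-\infty$, according to the sign of $x$. By \eqref{data} this gives $|c_0|\le C_*C_0^*\phi$. Lemmas \ref{dom} and \ref{profile} then yield
\[
|\nabla\cin|\le6C_*C_0^*t^{-1/2}\Phi\le CC_0^*A^{1/3}h.\qedhere
\]
\end{proof}

\section{Global existence and pointwise structure}

\subsection{Representation of solutions}

By Duhamel's principle, \eqref{ks} takes the form
\begin{equation}\label{duh}
n=\mathcal{T}n:=S(t)n_0+\mathcal{B}(n,\nabla\cin+\nabla\K n),\qquad c=\cin+\K n .
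\end{equation}
Lemma \ref{dom} with $s=0$ shows that $\|\mathcal{T}0\|=\|S(\cdot)n_0\|\le3C_0$.

\subsection{Proof of Theorems \ref{pp} and \ref{pe}}

Take $\delta=1/(24N)$ and $\Lambda=(288N)^3$. Let $n,m\in E$ satisfy $\|n\|,\|m\|\le6C_0$. Then
\[
\mathcal{T}n-\mathcal{T}m=\mathcal{B}(n-m,\nabla\cin+\nabla\K n)+\mathcal{B}(m,\nabla\K(n-m)),
\]
and Lemmas \ref{nonlin} and \ref{chem} give
\begin{equation}\label{contr}
\|\mathcal{T}n-\mathcal{T}m\|\le6N\big(C_0^*+12C_0A^{-1/3}\big)\|n-m\|\le\tfrac12\|n-m\| .
\end{equation}
Taking $m=0$, we get $\|\mathcal{T}n\|\le3C_0+3C_0$. Thus $\mathcal{T}$ is a contraction of the closed ball of radius $6C_0$ in $E$. Its fixed point is a global solution with $|n|\le6C_0\Phi$. By Lemmas \ref{profile} and \ref{chem},
\[
|n|+|c|\le CC_0\Psi\le CC_0\,\rho\,\mathscr{W}.
\]
The second inequality in \eqref{main} is Lemma \ref{rates}. Uniqueness and regularity are Lemma \ref{reg}. \qed

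\subsection{Large initial chemical gradient}

The following supplement uses a weighted norm of Bielecki's type \cite{bi}. As in \cite{ccwz}, the point is that the effect of $\cin$, although not small, is integrable on the enhanced dissipation time scale.

\begin{pro}\label{large}
Theorem \ref{pp} holds for every $C_0^*>0$, if $\Lambda$ and $C$ are allowed to depend on $C_0^*$ as well as on $C_*$.
\end{pro}

\begin{proof}
Put $\lambda=(72NC_0^*)^2$, $\eta=\lambda^{-1}A^{-2/3}$ and $w(t)=\exp(\eta^{-1}\int_0^th)$. Then $w$ is increasing, $1\le w\le e^{2\lambda}$ and $hw=\eta w'$. Separating $t-s\le\eta$ from $t-s>\eta$, we find
\[
\int_0^t(t-s)^{-1/2}h(s)w(s)\,ds\le2\eta^{1/2}w(t)+\eta^{-1/2}\int_0^t\eta w'(s)\,ds\le3\lambda^{-1/2}A^{-1/3}w(t).
\]
So in the equivalent norm $\|n\|_w=\|n/w\|$, Lemma \ref{nonlin} holds with $18\lambda^{-1/2}$ in place of $6$. Also $\|\mathcal{T}0\|_w\le3C_0$ and $|\nabla\K n|\le Ne^{2\lambda}\|n\|_wh$. On the ball $\|n\|_w\le6C_0$, the constant in \eqref{contr} becomes
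\[
18N\lambda^{-1/2}\big(C_0^*+12e^{2\lambda}C_0A^{-1/3}\big)=\tfrac14+216N\lambda^{-1/2}e^{2\lambda}C_0A^{-1/3}.
\]
This is at most $1/2$ if $A\ge\Lambda C_0^3$ with $\Lambda=\Lambda(C_*,C_0^*)$ large. The fixed point satisfies $\|n\|\le6e^{2\lambda}C_0$, and we conclude as before.
\end{proof}

\section{Appendix}

\begin{lemma}\label{rates}
For $\theta\in(2/3,1)$ and $\gamma\in(0,1/2]$, one has $\rho\le\sqrt2\mathscr{A}$.
\end{lemma}

\begin{proof}
Put $Q=t(1+A^2t^2)$, so that $\rho=(1+t)^{-1}(1+Q)^{-1/2}$. For $t\le A^{-\theta}$, use $\rho\le1$. For $A^{-\theta}<t\le1$, we have $(1+A^2t^2)/t\ge A^{2-\theta}$, and so
\[
\mathscr{A}=Q^{-1/4}\Big(A^{-4(1-\theta)}\,\frac{1+A^2t^2}t\Big)^{\gamma/4}\ge Q^{-1/4}A^{(3\theta-2)\gamma/4}\ge Q^{-1/4}\ge\rho .
\]
For $t>1$, we have $(1+A^2t^2)^{\gamma/2}\ge A^{(1-\theta)\gamma}$, and so
\[
\sqrt2\mathscr{A}\ge\sqrt2(1+t)^{-3/2}(1+A^2t^2)^{-1/2}\ge(1+t)^{-1}Q^{-1/2}\ge\rho.\qedhere
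\]
\end{proof}

\begin{lemma}\label{reg}
The solution constructed in Section 3 is unique, is classical for $t>0$, and attains its initial data in $L^1(\R^3)$.
\end{lemma}

\begin{proof}
Fix $T>0$. In this proof $M$ denotes constants which may depend on $T$, $A$, the solutions and the order of the norms.

\emph{Uniqueness.} Since $S_2(t)1=1$, Lemma \ref{dom} also holds with $\Phi$ replaced by $1$. Together with $\nabla Y\in L^1$, this gives $\|\nabla\K f(t)\|_{L^\infty}\le C\sup_{s\le t}\|f(s)\|_{L^\infty}$. Moreover $\nabla\cin$ is bounded by \eqref{cin}. Let $n,m$ be solutions bounded on $(0,T]$, and put $d(t)=\sup_{s\le t}\|n(s)-m(s)\|_{L^\infty}$. If $t_0=0$ or $d(t_0)=0$, then \eqref{duh} gives $d(t)\le M\sqrt{t-t_0}\,d(t)$ for $t_0<t\le T$, with $M$ independent of $t_0$. Hence $d(T)=0$ after finitely many steps.

\emph{Regularity.} For $t\le T$, the covariance of $g_t$ is comparable to $t$ times the identity, and the shear in \eqref{conv} acts boundedly on the H\"older spaces $C^r(\R^3)$. So $S(t)$ obeys the usual heat kernel estimates
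\[
\|S(t)f\|_{C^r}\le Mt^{-r/2}\|f\|_{C^0},\quad
\|\nabla S(t)f\|_{C^r}\le Mt^{-1/2}\|f\|_{C^r},\quad
\|S(t)\nabla\cdot F\|_{C^{r+1/2}}\le Mt^{-3/4}\|F\|_{C^r}
\]
for $r=0,\frac12,1,\dots$, where $C^0$ stands for the bounded functions. Suppose that $n$ is bounded in $C^r$, locally uniformly in $t>0$. This is true for $r=0$. Restart the Duhamel formulas at an arbitrary positive time. The first two estimates (or $\nabla Y\in L^1$, if $\epsilon=0$) bound $\nabla c$ in $C^r$. The first and third then bound $n$ in $C^{r+1/2}$. By induction, all space derivatives of $n$ and $c$ are bounded, locally uniformly in $t>0$.

By \eqref{duh}, $n$ and $c$ are weakly continuous in $t$ and solve \eqref{ks} in distributions. The equations show that $\partial_tn$, $\epsilon\partial_tc$ and their space derivatives are $O(1+|y|)$, locally uniformly in $t>0$. So the space derivatives of $n$ and $c$ are continuous in $t$; for $\epsilon=0$ we use $c=Y*n$ here. Hence \eqref{ks} holds classically.

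\emph{Initial data.} Lemma \ref{dom} and the boundedness of $\nabla c$ give $|n-S(t)n_0|\le M\sqrt t\,\Phi$, and also $|c-\cin|\le Mt\Phi$ if $\epsilon=1$. Finally, $\|\Phi(t)\|_{L^1}=\|\phi\|_{L^1}$, and \eqref{conv} shows that $S(t)f\to f$ in $L^1$ as $t\to0$ for every $f\in L^1$.
\end{proof}

\end{document}
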